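\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exm}{Example}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\vepsi}{\varepsilon}
\newcommand{\Ft}{\F[t^{\pm1}]}
\newcommand{\Ht}[2]{H_{#1}^{\varepsilon,\rho}(#2,\F[t^{\pm1}])}
\newcommand{\deti}{\det\nolimits_{\vepsi,\rho}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{A Fixed Point Theorem for Arrangement Groups\\ and the Roots of Twisted Alexander Polynomials}
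\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known divisibility theorems locate the roots of the first twisted Alexander polynomial of a hyperplane arrangement among those of factors attached to the hyperplanes and to the singular strata. We prove that for an essential arrangement in $\C^n$ with $n\geq5$ the singular strata are not needed: for every representation over every field, all roots come from the meridians. For $n=4$ the same holds once the meridian at infinity is included. Both statements fail in the next lower dimension. For $n=3$ one has to add only the triple lines, and for $n=2$ only the points of multiplicity $3$, $4$ and $5$. These results follow from a fixed point theorem. If the group of a central arrangement of rank at least five acts on a set, and each meridian fixes exactly one point, then the whole group fixes a point. We give applications to Milnor fibers in arbitrary characteristic, to quotients of arrangement groups, and to twisted jump loci.
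\end{abstract}

\section{Introduction}

Libgober proved in \cite{lib} that the Alexander polynomial of a plane curve is controlled by the singular points of the curve. Cogolludo and Florens \cite{cogo} extended this principle to Alexander polynomials twisted by a unitary representation, and Maxim and Wong \cite{mw} treated hypersurfaces in general position at infinity. For line arrangements, Cohen and Suciu \cite{cs} computed the twisted polynomials of the boundary manifold.

In \cite{eld}, building on work of Kohno and Pajitnov \cite{kp}, Elduque compared the complement of an essential arrangement with a punctured neighborhood of the arrangement. She deduced that the roots of the twisted Alexander polynomials are among those of a product with one factor for each stratum. This leaves the question of which of the factors are needed. The nonresonance theorem of Cohen, Dimca and Orlik \cite{cdo} gives one kind of answer: it suffices to look at the strata inside a single hyperplane.

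Two results for local systems of rank one suggest a different kind of answer. Pereira and Yuzvinsky \cite{py} showed that the pencils which produce essential components of the first resonance variety do not exist in $\PP^n$ for $n\geq5$. Recently, Xie, Yu and Zheng \cite{xyz} showed that the monodromy eigenvalues on the first complex cohomology of the Milnor fiber of an essential line arrangement have order at most five. They apply the Hodge index theorem to a holomorphic $1$-form on a cyclic cover, and then use an inequality of Hirzebruch.

In this paper we show that, in degree one, most of the local factors can be discarded, and that in dimension at least four all of the factors of the singular strata can be discarded. There is no hypothesis on the dimension or the image of the representation, nor on the field, so Hodge theory is not available. We work instead with actions of the fundamental group on sets. An action without fixed points imposes a quadratic inequality on every flat of codimension three where it remains fixed point free. We then show that in rank five these inequalities are incompatible with the existence of complex coordinates for the arrangement.

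Our results do not decide whether the Alexander polynomial or the characteristic varieties of a line arrangement are combinatorial (see \cite{ps,suciu}), and they do not exclude the eigenvalues of order five left open in \cite{xyz}.

\subsection{Setup}

Let $\cB$ be a central arrangement in a complex vector space, let $M(\cB)$ be its complement, and let $G=\pi_1(M(\cB))$. A \emph{flat} is an intersection of hyperplanes of $\cB$, and the \emph{rank} of $\cB$ is the largest codimension of a flat. For a flat $X$, let $\cB_X$ be the set of hyperplanes containing $X$. The complement of $\cB$ in a small ball around a general point of $X$ is homotopy equivalent to $M(\cB_X)$. We call $G_X=\pi_1(M(\cB_X))$ the \emph{local group} of $X$. It comes with a homomorphism to $G$ which is well defined up to conjugation and sends meridians to meridians.

If $X$ has codimension two, we write $d_X=|\cB_X|$. We denote by $\beta_X\in G_X$ the class of an orbit of the scalar action of $S^1$. It is central in $G_X$, and it is a product of $d_X$ meridians.

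Let now $\cA=\{H_1,\dots,H_m\}$ be an essential affine arrangement in $\C^n$, where $n\geq2$, and let $M$ be its complement. Its cone $c\cA$ is a central arrangement of rank $n+1$, with one more hyperplane $H_0$ corresponding to the hyperplane at infinity. The $\C^*$-bundle $M(c\cA)\to M$ is surjective on fundamental groups. We denote by $a_0,a_1,\dots,a_m\in\pi_1(M)$ the images of positively oriented meridians, and we keep the name $\beta_X$ for the image of $\beta_X$.

\subsection{Twisted Alexander modules and polynomials}

We follow the conventions of \cite{eld}. Fix a field $\F$, a finite dimensional $\F$-vector space $\V$, a representation $\rho:\pi_1(M)\to\GL(\V)$ and a homomorphism $\vepsi:\pi_1(M)\to\Z$. A loop $\gamma$ acts on $\Ft\otimes\V$, on the right, by $t^{\vepsi(\gamma)}\rho(\gamma)$. The homology groups of $M$ with these coefficients are the twisted Alexander modules $\Ht{i}{M}$, and $\Delta_i^{\vepsi,\rho}(M)$ is the order of the torsion submodule. We put
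\[
\deti(\gamma)=\det\big(t^{\vepsi(\gamma)}\rho(\gamma)-\Id\big).
\]
Roots are always taken in $\overline\F^*$. For $\lambda\in\overline\F^*$, let $\V_\lambda$ be $\overline\F\otimes\V$ with $\gamma$ acting by $\lambda^{\vepsi(\gamma)}\rho(\gamma)$.

\begin{rem}\label{uct}
By the universal coefficient theorem, $H_i(M,\V_\lambda)$ is an extension of the kernel of $t-\lambda$ on $\overline\F\otimes\Ht{i-1}{M}$ by its cokernel on $\overline\F\otimes\Ht{i}{M}$. In particular, if $H_1(M,\V_\lambda)=0$, then $\Ht{1}{M}$ is torsion and $\lambda$ is not a root of $\Delta_1^{\vepsi,\rho}(M)$.
\end{rem}

\subsection{Overview of the main results}

Let
\[
A=\prod_{j=1}^m\deti(a_j),\qquad B_d=\prod_{d_X=d}\deti(\beta_X),
\]
where $X$ runs over the flats of codimension two of $c\cA$. Our main result is the following.

\begin{theorem}\label{roots}
Let $\cA$ be an essential arrangement in $\C^n$, let $\F$, $\rho$ and $\vepsi$ be arbitrary, and let
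\[
\Theta=\begin{cases}
A&\text{if } n\geq5,\\
A\cdot\deti(a_0)&\text{if } n=4,\\
A\cdot\deti(a_0)\cdot B_3&\text{if } n=3,\\
A\cdot\deti(a_0)\cdot B_3B_4B_5&\text{if } n=2.
\end{cases}
\]
If $\Theta\neq0$, then $\Ht{1}{M}$ is a torsion module, and every root of $\Delta_1^{\vepsi,\rho}(M)$ is a root of $\Theta$.
\end{theorem}

The condition $\Theta\neq0$ holds in the setting of \cite{eld}, where $\vepsi(a_j)>0$ for all $j\geq1$, because $\vepsi$ is then non-zero on all the loops involved. In Section \ref{ssharp} we show that one cannot omit $\deti(a_0)$ for $n=4$, nor $B_3$ for $n=3$, nor $B_4$ for $n=2$. We also show that there is no analogous statement for $\Delta_2^{\vepsi,\rho}$, however large $n$ is. We do not know whether $B_5$ is needed.

Theorem \ref{roots} is a consequence of a statement that involves no linear structure.

\begin{theorem}\label{fixed}
Let $\cB$ be a central arrangement of rank $\ell\geq3$. Suppose that $G=\pi_1(M(\cB))$ acts on a set, that every meridian has exactly one fixed point, and that $G$ has no fixed point. Then:
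\begin{enumerate}
\item there is a flat $X$ of codimension two such that $G_X$ has no fixed point, $d_X\geq3$, and $(d_X-2)(\ell-2)<4$;
\item $\ell\leq4$.
\end{enumerate}
\end{theorem}

Applied to affine actions, it gives a vanishing theorem for arbitrary modules.

\begin{theorem}\label{vanishing}
Let $V$ be a right module over the integral group ring of the fundamental group in question. No finiteness condition is imposed on $V$.
\begin{enumerate}
\item Let $\cB$ be central of rank $\ell\geq3$. Suppose that $a-1$ is bijective on $V$ for every meridian $a$. If $\ell\leq4$, suppose also that $\beta_X-1$ is bijective on $V$ whenever $d_X\geq3$ and $(d_X-2)(\ell-2)<4$. Then $H_1(M(\cB),V)=0$.
\item Let $\cA$ be essential in $\C^n$, with $n\geq5$. If $a_j-1$ is bijective on $V$ for $j=1,\dots,m$, then $H_1(M,V)=0$.
\end{enumerate}
\end{theorem}

Section \ref{sactions} contains the topological part of the argument, and Section \ref{sconf} contains the part about point configurations. The three theorems are proved in Section \ref{sroots}, and applications are given in Section \ref{sapp}.

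\section{Actions without fixed points}\label{sactions}

Throughout this section $\cB$ is a central arrangement, and $G=\pi_1(M(\cB))$ acts on a set $Y$. The local groups act on $Y$ through $G$.

\begin{defn}
A hyperplane of $\cB$ is \emph{clean} if its meridians have exactly one fixed point in $Y$. A flat $X$ is \emph{active} if $G_X$ has no fixed point in $Y$.
\end{defn}

Neither notion depends on the choice of conjugates. A flat contained in an active flat is active. For a flat $X$, the action of $G_X$ on $Y$ defines the same clean hyperplanes and the same active flats of $\cB_X$ as the action of $G$.

\begin{rem}\label{central}
If a central element of a group has exactly one fixed point, then the whole group fixes that point. Hence a flat $X$ of codimension two is not active if $\beta_X$ has exactly one fixed point. It is also not active if $d_X=2$ and one of its two hyperplanes is clean.
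\end{rem}

For a real function $w$ on a finite set, and a subset $I$, we write $w(I)=\sum_{i\in I}w_i$. When the action comes from a monodromy eigenvector in the complex cohomology of the Milnor fiber, the next inequality is the criterion of Xie, Yu and Zheng \cite{xyz}. We replace their Hodge theoretic argument by a Lefschetz argument in the spirit of Nori \cite{nori}.

\begin{prop}\label{ineq}
Suppose that $\cB$ has rank at least three and that $G$ has no fixed point. Let $w:\cB\to\R_{\geq0}$ be supported on the clean hyperplanes. Then
\[
\sum_X w(\cB_X)^2\ \geq\ w(\cB)^2,
\]
where $X$ runs over the active flats of codimension two.
\end{prop}

The proof uses the following two facts.
\begin{itemize}
\item[(F1)] If $D$ is an effective divisor on a smooth projective surface and $\mathcal O(D)|_D$ is ample, then a positive multiple of $D$ is base point free \cite[Chapter III, Theorem 4.2]{hart}.
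\item[(F2)] Let $U$ be a smooth irreducible variety, and let $\varphi:U\to\PP^N$ be a morphism whose image has dimension at least two. For $K$ in a non-empty Zariski open set of hyperplanes, $\varphi^{-1}(K)$ is irreducible and $\pi_1(\varphi^{-1}(K))\to\pi_1(U)$ is onto \cite[Theorem 1.1]{fl}.
\end{itemize}

\begin{proof}
We first reduce to a projective line arrangement. A generic three-dimensional linear section is surjective on fundamental groups, and it preserves the flats of codimension two and their local groups. So we may assume that $\cB$ lies in $\C^3$. Let $z\in G$ be the central class of a scalar $S^1$-orbit. The set $Y^z$ of its fixed points is $G$-invariant, and it contains the fixed point of every meridian of a clean hyperplane. Replacing $Y$ by $Y^z$ therefore keeps clean hyperplanes clean, and it does not change which of the flats inside them are active. The other flats contribute nothing to the sum. Hence we may assume that the action factors through $\pi_1(U)$, where $U\subset\PP^2$ is the complement of the corresponding lines $L_i$.

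Let $Z$ be the blow-up of $\PP^2$ at the active points, and let $\widetilde L_i\subset Z$ be the strict transforms of the clean lines. Suppose that the inequality fails. This means that $(\sum w_i\widetilde L_i)^2>0$. The symmetric matrix $(\widetilde L_i\cdot\widetilde L_j)$ has non-negative entries off the diagonal, and one of its irreducible blocks has a positive eigenvalue. By the Perron--Frobenius theorem, the largest eigenvalue of that block has an eigenvector with positive entries. Approximating it by a rational vector, we obtain a non-zero effective divisor $D$, supported on the $\widetilde L_i$, which has positive degree on each of its own components. By (F1), after replacing $D$ by a multiple, there are a morphism $\varphi:Z\to\PP^N$ and a hyperplane $K_0$ with $\varphi^*K_0=D$. The image of $\varphi$ is a surface, since $D^2>0$.

The set $Y$ defines a covering space of $U$, possibly disconnected. Let $\mathcal Y$ be its sheaf of sections, and let $\iota:U\to Z$ be the inclusion. The stalk of $\iota_*\mathcal Y$ at a point $x$ is the set of points of $Y$ fixed by $\pi_1(U\cap\mathbb B_x)$, where $\mathbb B_x\subset Z$ is a small ball around $x$. We claim that for $x$ in the support $|D|$ of $D$ this stalk has exactly one element. It has at most one, because $\pi_1(U\cap\mathbb B_x)$ contains a meridian of a clean line. If $x$ lies on an exceptional curve, or is a smooth point of the arrangement, then this group is abelian and it fixes the fixed point of that meridian. Otherwise $x$ is a singular point of the arrangement which is not active, and the stalk is non-empty by definition.

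It follows that the restriction of $\iota_*\mathcal Y$ to $|D|$ has a section. Since $|D|$ is closed in the compact manifold $Z$, the section extends to an open neighborhood $W$ of $|D|$ \cite[II.3.3.1]{gode}. As $\varphi$ is proper, $\varphi^{-1}(K)\subset W$ for every hyperplane $K$ close to $K_0$. Choose such a $K$ for which the conclusion of (F2) holds for $\varphi|_U$. Then $\mathcal Y$ has a section over the curve $U\cap\varphi^{-1}(K)$, whose fundamental group maps onto $\pi_1(U)$. So $\pi_1(U)$ has a fixed point, which is a contradiction.
\end{proof}

\section{Configurations of active flats}\label{sconf}

We now pass to the dual picture, in which the hyperplanes of $\cB$ form a finite set $P$ spanning $\PP^{\ell-1}$. By a \emph{line} or a \emph{plane} of $P$ we mean the set of all points of $P$ in a projective line or plane spanned by points of $P$. These correspond to the flats of codimension two and three.

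We fix a set $\Sigma$ of lines of $P$, each having at least three points, and we call them \emph{active}. If $\Pi$ is $P$ or a plane of $P$, we consider the condition
\begin{equation}\label{star}
\sum_{L\in\Sigma,\ L\subset\Pi}w(L)^2\ \geq\ w(\Pi)^2\qquad\text{for all }w:\Pi\to\R_{\geq0}.
\end{equation}

\subsection{Active lines with few points}

The proof of the following result is a weighted version of the scaling argument for design matrices, due to Dvir, Saraf and Wigderson \cite{dsw} and to Dvir, Garg, Oliveira and Solymosi \cite{dgos}.

\begin{prop}\label{platonic}
If $P$ satisfies \eqref{star}, then $(|L|-2)(\ell-2)<4$ for some $L\in\Sigma$.
\end{prop}

\begin{proof}
Let $w$ minimize $\sum_{L\in\Sigma}w(L)^2$ on the simplex $\{w\geq0,\ w(P)=1\}$, and let $\mu\geq1$ be the minimum. Differentiating towards the vertices of the simplex gives $\sum_{L\ni i}w(L)\geq\mu$ for all $i\in P$. So the numbers $y_L=w(L)/\mu$ satisfy
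\[
h_i:=\sum_{L\ni i}y_L\geq1,\qquad\sum_Ly_L^2\leq1.
\]
Here and below $L$ runs over $\Sigma$. Write $d_L=|L|$ and $c_L=y_Ld_L/(d_L-2)$.

Choose vectors representing the points of $P$. Let $R_L$ be a $|P|\times(d_L-2)$ matrix whose columns are a basis of the linear relations among the vectors of $L$. For $\tau\in\R^P$, let $T=\operatorname{diag}(e^{\tau_i/2})$, and let $\pi_L(\tau)$ be the orthogonal projection of $\C^P$ onto the column space of $TR_L$. The function $\phi_L(\tau)=\log\det(R_L^*T^2R_L)$ satisfies $\partial\phi_L/\partial\tau_i=\pi_L(\tau)_{ii}$.

Any two vectors of $L$ are independent, so every maximal minor of $R_L$ with rows in $L$ is non-zero. By the Cauchy--Binet formula and the inequality of arithmetic and geometric means,
\[
\phi_L(\tau)\geq\frac{d_L-2}{d_L}\sum_{i\in L}\tau_i+\text{constant}.
\]
Thus $\sum_Lc_L\phi_L(\tau)-\sum_ih_i\tau_i$ is bounded below, and its gradient tends to zero along some sequence. Along a subsequence, the bounded Hermitian matrices $\sum_Lc_L\pi_L(\tau)$ converge to a matrix $\Lambda$ with diagonal entries $h_i$.

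The space of all relations has dimension $|P|-\ell$, so $\dim\ker\Lambda\geq\ell$. A projection of rank $d-2$ supported on $d$ coordinates satisfies
\[
\sum_{i\neq j}|\pi_{ij}|^2=d-2-\sum_i\pi_{ii}^2\leq\frac{2(d-2)}{d}.
\]
Since two points lie on at most one line, we get $\sum_{i\neq j}|\Lambda_{ij}|^2\leq\sum_Ly_L^2\cdot2d_L/(d_L-2)$. The Hermitian matrix $(\Lambda_{ij}/\sqrt{h_ih_j})-\Id$ has zero diagonal, and it has the eigenvalue $-1$ with multiplicity at least $\ell$. Having trace zero, it also has a positive eigenvalue. Summing the squares of its eigenvalues, we find
\[
\ell<\sum_{i\neq j}\frac{|\Lambda_{ij}|^2}{h_ih_j}\leq\max_{L}\frac{2d_L}{d_L-2},
\]
which is the assertion.
\end{proof}

Proposition \ref{platonic} excludes $\ell\geq6$, but it allows lines with three points when $\ell=5$. To exclude this case we will use \eqref{star} for planes, and we will study the projections of $P$ from its own points.

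\subsection{Planes}

\begin{lem}\label{planes}
Let $\Pi$ be a plane satisfying \eqref{star}, and let $i\in\Pi$.
\begin{enumerate}
\item The point $i$ lies on at least two active lines of $\Pi$, and on at least three lines of $\Pi$.
\item If $i$ lies on exactly three lines of $\Pi$, and exactly two of them are active, then each of these two has exactly three points.
\end{enumerate}
\end{lem}

\begin{proof}
If $i$ lies on at most one active line of $\Pi$, choose $j\in\Pi\setminus\{i\}$ not joined to $i$ by an active line. Give weight $s$ to $i$, weight $1$ to $j$, and weight $0$ to the other points. The left side of \eqref{star} is at most $s^2$ plus a constant, and the right side is $(s+1)^2$. This is impossible for large $s$. So every point of $\Pi$ is on two active lines. If $\Pi$ were the union of two lines through $i$, then every other line would have two points, and a point different from $i$ would lie on only one active line. This proves (1).

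For (2), remove $i$ from the three lines, and call the resulting sets $S_1,S_2,S_3$, where the first two come from the active lines. Let $n_j=|S_j|$. Every other active line of $\Pi$ consists of one point of each $S_j$. Let $\nu$ be the number of such lines, so that $\nu\leq n_1n_3$ and $\nu\leq n_2n_3$. We apply \eqref{star} to the function equal to $n_3$ at $i$, to $1$ on $S_3$ and to $0$ elsewhere, and then to the indicator function of $S_1\cup S_2$. This gives
\[
\nu\geq2n_3^2,\qquad 2\nu\geq n_1n_2.
\]
The first inequality yields $n_1,n_2\geq2n_3$, and the second yields $n_1,n_2\leq2n_3$. Hence $n_1=n_2=2n_3$ and $\nu=n_1n_3$.

Three concurrent lines, minus their common point, can be identified with three copies of $\C$ in such a way that $x,y,z$ are collinear exactly when $x+y+z=0$. Since $\nu=n_1n_3$ and $n_1=n_2$, every $z\in S_3$ satisfies $-z-S_1=S_2$. Summing the elements of both sides determines $z$. So $n_3=1$ and $n_1=n_2=2$.
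\end{proof}

\subsection{Marked configurations}

\begin{defn}
A \emph{marked configuration} of rank $r$ is a finite set $S$ spanning $\PP^{r-1}$, together with a non-empty subset $E$ of \emph{marked} points, such that every line of $S$ containing a marked point has at least three points, at least two of which are marked.
\end{defn}

Given a Hermitian inner product on $\C^r$, and points $p,q$ represented by unit vectors $v_p,v_q$, we write $x_{pq}=|\langle v_p,v_q\rangle|^2$. Every projective line can be identified with the unit sphere of $\R^3$, by a map $p\mapsto s_p$, so that
\begin{equation}\label{sphere}
x_{pq}=\tfrac12(1+s_p\cdot s_q)
\end{equation}
for all $p,q$ on that line.

The normalization in the next lemma is the radial isotropic position of Barthe \cite{barthe} and Forster \cite{forster}. De Borbon and Panov \cite{dbp} have used it to prove inequalities of Hirzebruch type.

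\begin{lem}\label{tight}
Let $(S,E)$ be a marked configuration of rank $r\in\{3,4\}$, and let $N=|E|$. There is a Hermitian inner product on $\C^r$ such that $\sum_{e\in E}x_{ep}=N/r$ for every $p\in\PP^{r-1}$.
\end{lem}

\begin{proof}
Let $F\subset\C^r$ be a proper subspace. Choose $p\in S$ outside $F$, unmarked if possible. For each marked $f$ in $F$, the line $pf$ contains a marked point different from $p$ and $f$. Indeed, if $p$ is unmarked, it contains a second marked point. If $p$ is marked, it contains a third point, which lies outside $F$ and is therefore marked. These new points are distinct and lie outside $F$. So the span of $F$ and $p$ contains at least twice as many marked points as $F$. By iteration, a subspace of dimension $j$ with $0<j<r$ contains at most $N/2^{r-j}<jN/r$ marked points.

Choose vectors $v_e$ representing $E$, and consider $\psi(C)=\sum_e\log(v_e^*Cv_e)$ on the positive definite Hermitian matrices $C$ of determinant one. We claim that $\psi$ attains a minimum. Take a sequence of such matrices leaving every compact set, with eigenvalues $e^{\tau_1}\leq\dots\leq e^{\tau_r}$. After passing to a subsequence, the corresponding orthonormal eigenbases converge. Let $k_j$ be the number of marked points in the span of the first $j$ limit vectors. Since $\sum\tau_j=0$, along this subsequence
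\[
\psi(C)\geq\sum_{j=1}^r(k_j-k_{j-1})\tau_j-O(1)=\sum_{j=1}^{r-1}\Big(\frac{jN}{r}-k_j\Big)(\tau_{j+1}-\tau_j)-O(1)\longrightarrow\infty .
\]
This proves the claim. Use a minimizer as the inner product, and normalize the $v_e$. The vanishing of the derivative of $\psi$ says that $\sum_ev_ev_e^*$ is a scalar, and its trace is $N$.
\end{proof}

The next argument is modeled on Kelly's solution of Serre's problem \cite{kelly}.

\begin{lem}\label{kelly}
Let $(S,E)$ be a marked configuration of rank four. Every $e\in E$ lies on a line which consists of two marked points and one unmarked point.
\end{lem}

\begin{proof}
Let $S'\subset\PP^2$ be the image of $S\setminus\{e\}$ under the projection from $e$. Given two lines of $S$ through $e$, choose a marked point $f\neq e$ on the first and a point $g\neq e$ on the second. The line $fg$ has a third point, which lies on neither of them. So every line of $S'$ has at least three points, and $(S',S')$ is a marked configuration of rank three.

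Let $N=|S'|$, and apply Lemma \ref{tight} to $S'$. The sum of $x_{pq}$ over ordered pairs of distinct points is $N^2/3-N$, which is less than $N(N-1)/3$. On a line with $d$ points, \eqref{sphere} and $|\sum s_p|^2\geq0$ show that the corresponding sum is at least $d^2/2-d$. This is at least $d(d-1)/3$ if $d\geq4$. Hence some line of $S'$ has exactly three points.

Thus some plane of $S$ is the union of three lines through $e$. Remove $e$, and identify what is left with sets $S_1,S_2,S_3\subset\C$, as in the proof of Lemma \ref{planes}. Each $S_j$ has at least two points, one of which is marked. Let $x\in S_1$ be marked. Every line joining $x$ to $S_2$ meets $S_3$, and conversely, so $-x-S_2=S_3$. This determines $x$. By symmetry, each $S_j$ has exactly one marked point. If $y\in S_2$ is unmarked, then $-x-y$ must be the marked point of $S_3$, and this determines $y$. So $S_2\cup\{e\}$ is the required line.
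\end{proof}

\subsection{Rank five}

\begin{prop}\label{five}
Suppose that $P$ spans $\PP^4$, and that every plane of $P$ which contains an active line satisfies \eqref{star}. Then $\Sigma$ is empty.
\end{prop}

\begin{proof}
Suppose that $\Sigma\neq\emptyset$, and call a plane active if it contains an active line. We will attach a real number $\Phi(i,\Pi)$ to each active plane $\Pi$ and each point $i\in\Pi$. We will show that the sum of these numbers is negative for fixed $i$, and non-negative for fixed $\Pi$.

\medskip\noindent\emph{Step 1: every active line has three points.}
For $i\in P$, let $S_i\subset\PP^3$ be the projection of $P\setminus\{i\}$ from $i$. Its points are the lines of $P$ through $i$. Let $E_i\subset S_i$ be the set of active ones. The point $i$ lies in some active plane, so $E_i\neq\emptyset$ by Lemma \ref{planes}(1). By the same lemma, the lines of $S_i$ that meet $E_i$ are exactly the active planes through $i$, and $(S_i,E_i)$ is a marked configuration of rank four.

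Let $L$ be an active line and let $i\in L$. By Lemma \ref{kelly}, applied to $L\in E_i$, there is a plane containing $L$ in which $i$ lies on exactly three lines, exactly two of them active. Lemma \ref{planes}(2) gives $|L|=3$.

\medskip\noindent\emph{Step 2: the sum for fixed $i$.}
Choose an inner product for $(S_i,E_i)$ as in Lemma \ref{tight}, and let $N=|E_i|$. Regard an active plane $\Pi\ni i$ as a line of $S_i$, and set
\[
\Phi(i,\Pi)=\sum_{\{p,q\}}(4x_{pq}-1),
\]
where the sum is over the unordered pairs of distinct points of this line of which at least one is marked. Every such pair in $S_i$ occurs for exactly one $\Pi$. For every $p\in S_i$ we have $\sum_{e\in E_i}(4x_{ep}-1)=0$, and when $p$ is marked the term $e=p$ equals $3$. Therefore
\begin{equation}\label{negative}
\sum_{\Pi\ni i}\Phi(i,\Pi)=-\frac{3N}{2}<0.
\end{equation}

\medskip\noindent\emph{Step 3: a lower bound for each term.}
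Let $k=|\Pi|$. Suppose that $i$ lies on $a$ active lines and on $b$ other lines of $\Pi$. Let $c$ be the number of points of $\Pi\setminus\{i\}$ on these $b$ lines. Then $a\geq2$, $a+b\geq3$ and $b\leq c$, and $b=0$ only if $c=0$. By Step 1, $k=2a+c+1$.

Use \eqref{sphere} on the line of $S_i$ given by $\Pi$. Let $\sigma\in[0,a]$ be the length of the sum of the $a$ marked vectors $s_e$. As $4x_{pq}-1=1+2s_p\cdot s_q$, we have
\[
\Phi(i,\Pi)\geq\binom a2+(\sigma^2-a)+ab-2b\sigma .
\]
Minimizing over $\sigma\in[0,a]$ gives
\begin{equation}\label{lower}
\Phi(i,\Pi)\geq
\begin{cases}
\tfrac12a(a-3)+b(a-b)&\text{if }b\leq a,\\[2pt]
\tfrac32a(a-1)-ab&\text{if }b\geq a.
\end{cases}
\end{equation}
If $c=0$, then $b=0$ and $a\geq3$, so $\Phi(i,\Pi)\geq0$. We claim that
\begin{equation}\label{linear}
\Phi(i,\Pi)\geq\frac k4\,(a-1-c)\qquad\text{if }c\geq1.
\end{equation}

Suppose first that $1\leq c\leq a-1$. Then $1\leq b\leq a-1$, and \eqref{lower} gives
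\[
\Phi(i,\Pi)\geq\tfrac12a(a-3)+a-1=\tfrac12(a+1)(a-2).
\]
The right side of \eqref{linear} is $(2a+c+1)(a-1-c)/4$. It decreases with $c$, and at $c=1$ it equals $\frac12(a+1)(a-2)$.

Suppose now that $c\geq a$, and write $c=a-1+u$, so that $u\geq1$ and $k=3a+u$. In both cases of \eqref{lower} we get $\Phi(i,\Pi)\geq\frac32a(a-1)-ac=\frac12a(a-1)-au$. Since $a\geq2$,
\[
4\Phi(i,\Pi)+ku\geq2a(a-1)-au+u^2\geq a^2-au+u^2>0.
\]
This proves \eqref{linear}.

\medskip\noindent\emph{Step 4: the sum for fixed $\Pi$.}
Write $a(i)$ and $c(i)$ for the numbers of Step 3, and let $I=\{i\in\Pi:c(i)\geq1\}$. Two points of $\Pi$ which are not joined by an active line both belong to $I$. Let $q$ be the number of ordered pairs of distinct points of $I$ which are joined by an active line. For the indicator function of $I$, condition \eqref{star} reads
\[
\sum_{i\in I}a(i)+q\ \geq\ |I|^2=|I|+q+\sum_{i\in I}c(i).
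\]
By Step 3,
\[
\sum_{i\in\Pi}\Phi(i,\Pi)\geq\frac k4\sum_{i\in I}\big(a(i)-1-c(i)\big)\geq0.
\]
Summing this over $\Pi$, and summing \eqref{negative} over $i$, we reach a contradiction.
\end{proof}

\section{Roots of twisted Alexander polynomials}\label{sroots}

\subsection{Central arrangements}

\begin{proof}[Proof of Theorem \ref{fixed}]
All hyperplanes are clean. Let $P$ be the dual configuration, and let $\Sigma$ correspond to the active flats of codimension two. By Remark \ref{central}, every member of $\Sigma$ has at least three points. By Proposition \ref{ineq}, $P$ satisfies \eqref{star}. Part (1) now follows from Proposition \ref{platonic}.

Suppose that $\ell\geq5$. Choose an active flat of codimension two and a flat $X'$ of codimension five inside it. Replacing $\cB$ by $\cB_{X'}$, we may assume that $\ell=5$ and $\Sigma\neq\emptyset$. A plane of $P$ which contains an active line corresponds to an active flat $X''$ of codimension three. Proposition \ref{ineq}, applied to $\cB_{X''}$, shows that this plane satisfies \eqref{star}. This contradicts Proposition \ref{five}.
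\end{proof}

\subsection{Affine arrangements}

In dimension at least five, no condition is needed at infinity.

\begin{prop}\label{affine}
Let $\cA$ be essential in $\C^n$, with $n\geq5$. If $\pi_1(M)$ acts on a set, and each of $a_1,\dots,a_m$ has exactly one fixed point, then $\pi_1(M)$ has a fixed point.
\end{prop}

\begin{proof}
Pull the action back to the group of $c\cA$. All hyperplanes except possibly $H_0$ are clean. Let $X$ be a flat of codimension two which is not contained in $H_0$. It is the cone over a flat of $\cA$. Since $\cA$ is essential, that flat contains a zero-dimensional flat $p$. The hyperplanes through $p$ form a central arrangement of rank $n\geq5$, and they are all clean. By Theorem \ref{fixed} the local group at $p$ has a fixed point, so $X$ is not active.

Thus all active flats of codimension two lie in $H_0$. The flats of codimension two in $H_0$ correspond to the classes of parallel hyperplanes of $\cA$. Let $m_1,\dots,m_s$ be the sizes of these classes. We have $s\geq2$ and $\sum m_j=m$. If there were no fixed point, Proposition \ref{ineq}, with weight $0$ on $H_0$ and weight $1$ on the other hyperplanes, would give $\sum m_j^2\geq m^2$. This is false.
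\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
Let $G$ be the fundamental group in question, and let $V^\vee=\Hom_\Z(V,\Q/\Z)$, which is a left $G$-module. Since $H^1(G,V^\vee)=\Hom_\Z(H_1(G,V),\Q/\Z)$, it suffices to show that $H^1(G,V^\vee)=0$.

A cocycle $\kappa$ defines an action $g*v=gv+\kappa(g)$ on the set $V^\vee$, and $\kappa$ is a coboundary if and only if this action has a fixed point. If $g-1$ is bijective on $V$, then it is bijective on $V^\vee$, and $g$ has exactly one fixed point for this action. Part (2) now follows from Proposition \ref{affine}. Part (1) follows from Theorem \ref{fixed}(2) if $\ell\geq5$, and from Theorem \ref{fixed}(1) and Remark \ref{central} if $\ell\leq4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{roots}]
Let $\lambda\in\overline\F^*$ satisfy $\Theta(\lambda)\neq0$. If $n\geq5$, then $H_1(M,\V_\lambda)=0$ by Theorem \ref{vanishing}(2). If $n\leq4$, then Theorem \ref{vanishing}(1), with $\ell=n+1$, gives $H_1(M(c\cA),\V_\lambda)=0$. This group maps onto $H_1(M,\V_\lambda)$, because the map of fundamental groups is onto. In both cases we conclude by Remark \ref{uct}.
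\end{proof}

\subsection{Sharpness}\label{ssharp}

In the following examples $\F=\C$, $\rho$ is trivial of dimension one, $\vepsi(a_j)=1$ for $j\geq1$, and $\omega=e^{2\pi i/3}$. The Alexander modules of degree less than $n$ are then torsion \cite{eld}, and $\Delta_0^{\vepsi,\rho}(M)=t-1$. By Remark \ref{uct}, a number $\lambda\neq1$ is a root of $\Delta_1^{\vepsi,\rho}(M)$ exactly when $H_1(M,\V_\lambda)\neq0$. The first two examples are well-known nets; see \cite{py,ps}.

\begin{exm}
The twelve hyperplanes $x_i=\pm x_j$ of the arrangement $D_4$ in $\C^4$ are the factors of the three terms of the identity
\[
(x_1^2-x_2^2)(x_3^2-x_4^2)+(x_1^2-x_3^2)(x_4^2-x_2^2)+(x_1^2-x_4^2)(x_2^2-x_3^2)=0.
\]
These terms define a map from the complement to $\PP^1$ minus three points. It sends meridians to meridians. It is onto on fundamental groups, as one sees already from the local group of the flat $x_1=x_2=x_3$. The local system with monodromy $\omega$ around the three points has non-zero first homology, and hence so does its pullback. Thus rank four does occur in Theorem \ref{fixed}.

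Regard $D_4$ as an affine arrangement with $n=4$. Then $\omega$ is a root of $\Delta_1^{\vepsi,\rho}$ but not of $A=(t-1)^{12}$, so $\deti(a_0)$ is needed. Now projectivize and send one plane to infinity, so that $n=3$ and $m=11$. Then $\omega$ is a root of $\Delta_1^{\vepsi,\rho}$, but it is a root neither of $A$ nor of $\deti(a_0)=t^{-11}-1$. So $B_3$ is needed.
\end{exm}

\begin{exm}
The Hesse arrangement consists of the four triangles in the pencil spanned by $x^3+y^3+z^3$ and $xyz$. It has only double and quadruple points. Send one of its lines to infinity. The same argument, applied to the map to $\PP^1$ minus four points, shows that $\sqrt{-1}$ is a root of $\Delta_1^{\vepsi,\rho}$. So $B_4$ is needed for $n=2$.
\end{exm}

\begin{exm}
Let $n\geq4$, and let $M\subset\PP^n$ be the complement of the $3n$ hyperplanes given by $\prod_{j=1}^n(x_j^3-x_0^3)=0$, one of which we regard as the hyperplane at infinity. The local system $\V_\omega$ has monodromy $\omega$ around each of the $3n$ hyperplanes. It is therefore trivial on the smooth divisor $M_0=M\cap\{x_0=0\}\cong(\C^*)^{n-1}$. The open set $M\setminus M_0$ is a product of $n$ copies of $\C$ minus three points, and the monodromy is non-trivial on each factor. So its twisted homology is concentrated in degree $n$. The Gysin sequence gives $H_2(M,\V_\omega)\cong H_0(M_0,\V_\omega)\neq0$.

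By Theorem \ref{roots}, $\omega$ is not a root of $\Delta_1^{\vepsi,\rho}(M)$. By Remark \ref{uct}, it must be a root of $\Delta_2^{\vepsi,\rho}(M)$, although it is not a root of any $\deti(a_j)$.
\end{exm}

\section{Applications}\label{sapp}

\subsection{Milnor fibers in arbitrary characteristic}

\begin{cor}
Let $F$ be the Milnor fiber of a reduced central arrangement of rank $\ell\geq3$, and let $\F$ be any field. Suppose that $\lambda\neq1$ is an eigenvalue of the monodromy on $H_1(F,\overline\F)$. Then either $\ell=3$ and $\lambda$ has order at most five, or $\ell=4$ and $\lambda$ has order three.
\end{cor}

\begin{proof}
By the Wang sequence, $H_1(M(\cB),V)\neq0$ for the rank one module $V$ on which all meridians act by $\lambda$ (or by $\lambda^{-1}$, depending on conventions). On this module $\beta_X$ acts by $\lambda^{\pm d_X}$. Now apply Theorem \ref{vanishing}(1).
\end{proof}

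For $\ell=3$ and $\F=\C$ this is the theorem of Xie, Yu and Zheng \cite{xyz}. If $B_5$ could be omitted from Theorem \ref{roots}, their bound would improve to four, as predicted by the conjecture of Papadima and Suciu \cite[Conjecture 1.9]{ps}.

\subsection{Quotients of arrangement groups}

A group is called CSA if its maximal abelian subgroups are malnormal. In such a group every non-trivial element lies in a unique maximal abelian subgroup. Free groups and, more generally, torsion-free hyperbolic groups are CSA.

\begin{cor}
Let $\cB$ be a central arrangement, and let $\theta:\pi_1(M(\cB))\to\Gamma$ be a homomorphism to a CSA group, with non-abelian image. Then $\theta$ factors through $\pi_1(M(\cB'))$ for a subarrangement $\cB'\subset\cB$ of rank at most four.
\end{cor}

\begin{proof}
Let $\cB'$ consist of the hyperplanes whose meridians are not in $\ker\theta$. Then $\theta$ factors through $\pi_1(M(\cB'))$. Let this group act by conjugation on the set of maximal abelian subgroups of $\Gamma$. By malnormality, a non-trivial element of $\Gamma$ fixes only the subgroup that contains it. So every meridian has exactly one fixed point, and a common fixed point would make the image of $\theta$ abelian. By Theorem \ref{fixed}, the rank of $\cB'$ is at most four.
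\end{proof}

The arrangement $D_4$, with $\Gamma$ free of rank two, shows that the bound is attained. The case of free groups covers the pencils studied in \cite{py}.

\subsection{Twisted jump loci and the Alexander invariant}

As in \cite{eld}, but over any field, let
\[
\mathcal V_1^1(M,\rho)=\{\eta\in\Hom(\pi_1(M),\overline\F^*):H_1(M,\eta\otimes\rho)\neq0\}.
\]

\begin{cor}
Let $\cA$ be essential in $\C^n$, with $n\geq5$, and let $G=\pi_1(M)$.
\begin{enumerate}
\item For every $\rho$, the locus $\mathcal V_1^1(M,\rho)$ is contained in the union of the translated coordinate subtori $\{\eta:\eta(a_j)\xi=1\}$, where $1\leq j\leq m$ and $\xi$ is an eigenvalue of $\rho(a_j)$.
\item The integral Alexander invariant $G'/G''$, as a module over $R=\Z[t_1^{\pm1},\dots,t_m^{\pm1}]$, is annihilated by a power of $\delta=\prod_{j}(t_j-1)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is Theorem \ref{vanishing}(2) for $V=\eta\otimes\rho$. For (2), the same theorem with $V=R[\delta^{-1}]$ gives $(G'/G'')[\delta^{-1}]=H_1(M,R[\delta^{-1}])=0$. The module $G'/G''$ is finitely generated, so a single power of $\delta$ annihilates it.
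\end{proof}

\end{document}
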